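\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bi}{\mathbf i}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\allowdisplaybreaks

\begin{document}

\title{Sparse sign tensors and the exact order of the\\ volume ratio of projective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the identity from $\ell_2^{n^3}$ into $\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n$ has norm of order $n^{\min\{1/q+1/r,1\}}$ for all $1\le p\le q\le2\le r\le\infty$. This removes the logarithmic loss from a theorem of Prochno and confirms his conjecture. More generally, we determine the order of the norm of the identity from $\ell_t^{n^k}$ into $\ell_{p_1}^n\otimes_\pi\dots\otimes_\pi\ell_{p_k}^n$ for every $k\ge2$, every $1\le t\le2$ and all $p_1,\dots,p_k\in[1,\infty]$, with constants depending only on $k$. As a consequence, we obtain the order of the volume ratio of all these spaces. The lower bounds come from sparse random sign tensors whose overloaded slices have been deleted.
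\end{abstract}

\section{Introduction \& Main Results}

The volume ratio of an $N$-dimensional normed space $X$ is
\[
\vr(X):=\left(\frac{\vol_N(B_X)}{\vol_N(\mathcal E_X)}\right)^{1/N},
\]
where $\mathcal E_X$ is the ellipsoid of largest volume inside the unit ball $B_X$. The notion is due to Szarek and Tomczak-Jaegermann \cite{Sz,ST}, whose work shows that spaces of bounded volume ratio split into two nearly Euclidean halves. Projective tensor products were among their first examples. Sch\"utt \cite{Sch} treated products of two $\ell_p^n$-spaces. Giladi, Prochno, Sch\"utt, Tomczak-Jaegermann and Werner \cite{GPSTW} treated three factors and extended their estimates to $k$ factors, but a range of exponents remained open already for $k=3$.

\subsection{Main Results \& Previous Work}

For $k\ge2$ and $\bp=(p_1,\dots,p_k)\in[1,\infty]^k$, consider the real Banach space
\[
X_\bp^n:=\ell_{p_1}^n\otimes_\pi\dots\otimes_\pi\ell_{p_k}^n,
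\]
identified with $\mathbb R^{n^k}$ by means of the tensor basis. Its John ellipsoid is a Euclidean ball, and the difficulty in computing $\vr(X_\bp^n)$ lies in finding the radius, that is, in estimating $\|\id:\ell_2^{n^k}\to X_\bp^n\|$. Throughout, \emph{the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $k$}.

For three factors, the open range is $1\le p\le q\le2\le r\le\infty$. The best bounds available there are
\begin{equation}\label{eq:old}
c\,\frac{n^{\min\{1/q+1/r,1\}}}{(\log(en))^{4(1-1/q)}}
\le\bigl\|\id:\ell_2^{n^3}\to X_{p,q,r}^n\bigr\|
\le C_{p,q,r}\,n^{\min\{1/q+1/r,1\}}.
\end{equation}
The upper bound is from \cite{GPSTW}, where it is matched if $p=1$, $q=2$ or $r\in\{2,\infty\}$. The lower bound is due to Prochno \cite{Pro}. He also matched the upper bound when $1/p+1/q+1/r\ge2$, and conjectured that it is always sharp \cite[Conjecture~4.5]{Pro}. Our first result proves this, with constants that do not depend on the exponents.

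\begin{thmalpha}\label{thm:A}
For all $1\le p\le q\le2\le r\le\infty$ and $n\in\mathbb N$, with absolute constants,
\[
\bigl\|\id:\ell_2^{n^3}\to X_{p,q,r}^n\bigr\|\asymp n^{\min\{1/q+1/r,\,1\}}.
\]
\end{thmalpha}

Our second result covers any number of factors, arbitrary exponents, and every domain $\ell_t$ with $1\le t\le2$. For $0\le h\le k$, let $\sigma_h$ be the sum of the $h$ smallest of the numbers $1/p_1,\dots,1/p_k$, and put
\[
\alpha:=\min_{0\le h\le k}\Bigl\{\frac{k-h}2+\Bigl(\sigma_h-\frac12\Bigr)_+\Bigr\},
\qquad d:=\max\{h:\sigma_h<1\},
\]
where $x_+:=\max\{x,0\}$. If $2\alpha\le k-d$, put $\gamma:=0$. Otherwise, the choice $h=d$ in the minimum shows that $\sigma_d>1/2$ and that
\[
\gamma:=\frac{2\alpha-(k-d)}{2\sigma_d-1}\in(0,1].
\]

\begin{thmalpha}\label{thm:B}
For all $k\ge2$, $\bp\in[1,\infty]^k$ and $n\in\mathbb N$,
\[
\bigl\|\id:\ell_2^{n^k}\to X_\bp^n\bigr\|\asymp n^{\alpha}.
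\]
More generally, if $1\le t\le2$ and $\tau:=1-1/t$, then
\[
\bigl\|\id:\ell_t^{n^k}\to X_\bp^n\bigr\|\asymp n^{\beta(\tau)},
\qquad
\beta(\tau):=\tau\min\{2\alpha,k-d\}+\gamma\,(\tau+\sigma_d-1)_+ .
\]
\end{thmalpha}

Note that $\beta(1/2)=\alpha$. The case $t=2$ yields the volume ratio of all the spaces $X_\bp^n$.

\begin{cor}\label{cor:vr}
Let $1\le p_1\le\dots\le p_k\le\infty$. If $p_k<2$, then $\vr(X_\bp^n)\asymp1$. If $p_k\ge2$, let $\Sigma:=\sum_{j:\,p_j\ge2}1/p_j$, and let $\bar p$ be the largest $p_j$ that is less than $2$, with $\bar p:=1$ if there is none. Then
\[
\vr(X_\bp^n)\asymp n^{\min\{(1/2-\Sigma)_+,\ 1/\bar p-1/2\}}.
\]
In particular, $\vr(X_{p,q,r}^n)\asymp n^{\min\{1/q-1/2,\,1/2-1/r\}}$ for $1\le p\le q\le2\le r\le\infty$.
\end{cor}

All lower bounds rest on one construction. We write $[n]:=\{1,\dots,n\}$ and denote by $\|A\|_\bp$ the norm of a tensor $A$ as a $k$-linear form on $\ell_{p_1}^n\times\dots\times\ell_{p_k}^n$. For $J\subseteq[k]$, a \emph{$J$-slice} is a subset of $[n]^k$ obtained by fixing all coordinates outside $J$. Finally, $\rho:=\sum_{j=1}^k(1/2-1/p_j)_+$.

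\begin{thmalpha}\label{thm:C}
Let $k\ge2$, $n\in\mathbb N$, $\kappa\in[0,k]$ and $h:=\lceil\kappa\rceil$. There is a tensor $A_\kappa\in\{-1,0,1\}^{[n]^k}$ with at least $n^{k-\kappa}/4$ non-zero entries such that, simultaneously for all $\bp\in[1,\infty]^k$,
\[
\|A_\kappa\|_\bp\lesssim n^{F(\kappa,\bp)},\qquad
F(\kappa,\bp):=\max\Bigl\{0,\ (h-\kappa)(1-\sigma_h),\ \frac{1-\kappa}2+\rho\Bigr\}.
\]
Moreover, every $J$-slice contains at most $1+2^{k+1}n^{|J|-\kappa}$ non-zero entries.
\end{thmalpha}

Let us place these statements in the literature. By duality, Theorem~\ref{thm:B} compares the norm of a multilinear form with the $\ell_s$-norm of its coefficients, $s\ge2$. For $p_1=\dots=p_k=p$, this problem was studied by Galicer, Mansilla and Muro \cite[Theorem~2.1]{GMM}. They left a logarithmic gap in a region with $p\le2$, and left the exponent undetermined in a region with $2\le p\le k$. Barbosa, N\'u\~nez-Alarc\'on, Raposo and Santos \cite[Theorems~1.1 and~1.3]{BNRS} found the missing exponent. For $\bp\in[2,\infty]^k$, they also found the exponent of the least norm of a sign tensor with a prescribed number of entries. In general, their results hold up to a factor $n^{o(1)}$. Theorems~\ref{thm:B} and~\ref{thm:C} remove these losses; see Remark~\ref{rem:ksz}. The upper bounds in Theorem~\ref{thm:B} use the same Hardy--Littlewood and slicing arguments as these papers. The new part is the lower bound.

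For Theorem~\ref{thm:A} we follow Prochno's plan of interpolating between a Hilbertian estimate and an estimate on $\ell_1^n\times\ell_1^n\times\ell_\infty^n$. He applies Boedihardjo's inequality \cite{Boe} to a randomly signed cyclic tensor, but no signing of that tensor can prove the conjecture (Remark~\ref{rem:cyclic}). An unmodified random support fails as well. At the required density $1/n$, Zhou and Zhu \cite[Theorem~2.2]{ZZ} showed that the Hilbertian norm of a centred Bernoulli tensor has order $\sqrt{\log n/\log\log n}$. The dimension-free bound of Lucca and Pesenti \cite[Theorem~1.4]{LP} concerns densities at most $n^{-1-\varepsilon}$. We therefore delete overloaded slices, in the spirit of Feige and Ofek \cite{FO}, and use the light--heavy decomposition of Kahn and Szemer\'edi \cite{FKS}. The idea of avoiding logarithms by estimating many dyadic boxes jointly appears, for the Hilbertian norm, in \cite{ZZ}. Our Lemma~\ref{lem:heavy} is an estimate of this kind that involves no exponents, and Lemma~\ref{lem:point} reduces every $\bp$ to it.

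\medskip
Section~\ref{sec:background} collects background and proves the upper bounds. Theorem~\ref{thm:C} is proved in Section~\ref{sec:sparse}. Section~\ref{sec:lower} contains the lower bounds and the computation of the volume ratio.

\section{Some background on tensors and multilinear forms}\label{sec:background}

With a tensor $A=(a_\bi)_{\bi\in[n]^k}$ we associate the form
\[
T_A(x_1,\dots,x_k):=\sum_{\bi\in[n]^k}a_\bi\,x_1(i_1)\cdots x_k(i_k),
\]
and we write $|A|_s$ for the $\ell_s$-norm of its entries. The dual norm of $X_\bp^n$ is $\|\cdot\|_\bp$; see \cite{Ryan}. Hence
\begin{equation}\label{eq:dual}
\bigl\|\id:\ell_t^{n^k}\to X_\bp^n\bigr\|=\sup_{A\ne0}\frac{|A|_{1/\tau}}{\|A\|_\bp},\qquad\tau=1-\frac1t .
\end{equation}
H\"older's inequality gives, for any two vectors of exponents,
\begin{equation}\label{eq:compare}
\|A\|_\bp\le n^{\sum_j(1/p_j'-1/p_j)_+}\,\|A\|_{\bp'} .
\end{equation}
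If $\lambda\in[0,1]$ and $1/p_j=(1-\lambda)/p_j'+\lambda/p_j''$ for all $j$, then the multilinear Riesz--Thorin theorem \cite[Section~4.4]{BL} yields
\begin{equation}\label{eq:RT}
\|A\|_\bp\le2^k\,\|A\|_{\bp'}^{1-\lambda}\,\|A\|_{\bp''}^{\lambda},
\end{equation}
the factor $2^k$ being the cost of complexification. The unit ball of $\ell_{p_j}^n$ contains a $\frac1{2k}$-net $\mathcal N_j$, in its own norm, of size at most $(1+4k)^n$. Replacing one argument at a time shows that
\begin{equation}\label{eq:net}
\|A\|_\bp\le2\max_{x\in\mathcal N_1\times\dots\times\mathcal N_k}|T_A(x)|.
\end{equation}

The following Hardy--Littlewood inequality is known \cite{PP,DS}. We include a proof to show that the constant does not depend on the exponents.

\begin{lemma}\label{lem:HL}
Let $k\ge1$, $2\le s\le\infty$ and $1/s+\sigma_k\le1$. Then $|A|_s\le k\,2^{(k-1)/2}\|A\|_\bp$.
\end{lemma}

\begin{proof}
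We may assume that $s<\infty$ and $|A|_s=1$. Let $\pi(\bi):=|a_\bi|^s$, a probability measure with marginals $\pi_1,\dots,\pi_k$. For some $j$, the set $E:=\{\bi:\pi_j(i_j)=\min_l\pi_l(i_l)\}$ has measure at least $1/k$. Put $E_\nu:=\{\bi\in E:i_j=\nu\}$.

We test $T_A$ on the unit vectors $x_l(i)=\pm\pi_l(i)^{1/p_l}$, choosing the signs at random for $l\ne j$ and then optimally for $l=j$. The iterated Khinchin inequality gives
\begin{align*}
2^{(k-1)/2}\|A\|_\bp
&\ge\sum_{\nu}\pi_j(\nu)^{1/p_j}\Bigl(\sum_{\bi\in E_\nu}a_\bi^2\prod_{l\ne j}\pi_l(i_l)^{2/p_l}\Bigr)^{1/2}\\
&\ge\sum_\nu\pi_j(\nu)^{\sigma_k}\pi(E_\nu)^{1/s}
\ge\sum_\nu\pi(E_\nu)\ge\frac1k.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:upper}
For every tensor $A$ and $0\le\tau\le1/2$, we have $|A|_{1/\tau}\lesssim n^{\beta(\tau)}\|A\|_\bp$.
\end{proposition}

\begin{proof}
Let $J$ index the $h$ largest exponents. The restriction of $A$ to each of the $n^{k-h}$ $J$-slices is an $h$-linear form of norm at most $\|A\|_\bp$. Enlarge its exponents, if necessary, until their reciprocals sum to at most $1-\tau$. Lemma~\ref{lem:HL}, \eqref{eq:compare} and summation over the slices give
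\begin{equation}\label{eq:slice}
|A|_{1/\tau}\lesssim n^{(k-h)\tau+(\sigma_h+\tau-1)_+}\|A\|_\bp .
\end{equation}
This also holds, trivially, for $h=0$. In particular, $|A|_2\lesssim n^\alpha\|A\|_\bp$.

Since $|A|_\infty\le\|A\|_\bp$ and $\tau\mapsto|A|_{1/\tau}$ is log-convex, we obtain the exponent $2\alpha\tau$. This is $\beta(\tau)$ if $2\alpha\le k-d$. If $2\alpha>k-d$, then \eqref{eq:slice} with $h=d$ gives the assertion for $\tau\le1-\sigma_d$. On $[1-\sigma_d,1/2]$ the function $\beta$ is affine and the assertion holds at both endpoints, so log-convexity completes the proof.
\end{proof}

\section{Sparse Tensors of Small Norm via Trimmed Random Supports}\label{sec:sparse}

Theorem~\ref{thm:C} is trivial for $n=1$, so let $n\ge2$. A \emph{weight of order $m$} is a family $w=(w_1,\dots,w_m)$ of functions $w_j:[n]\to(0,1]$ with $\sum_iw_j(i)\le2$. The first lemma controls a sum over a random set for all weights at once.

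\begin{lemma}\label{lem:heavy}
Let $m\ge1$ and $\delta,\eta\in(0,1)$. Let $B\subseteq[n]^m$ contain each point independently with probability at most $\delta$. For a weight $w$ of order $m$, put
\[
U_w(\bi):=\min\Bigl\{w_1(i_1),\dots,w_m(i_m),\ \Bigl(\frac1{\delta n}\prod_{j=1}^mw_j(i_j)\Bigr)^{1/2}\Bigr\}.
\]
There is a constant $C(m,\eta)$ such that, with probability at least $1-\eta$, every weight $w$ satisfies
\[
\sum_{\bi\in B:\ U_w(\bi)\ge1/n}U_w(\bi)\le C(m,\eta).
\]
\end{lemma}

\begin{proof}
The sum is monotone in $w$. After rounding upwards, it suffices to treat functions $w_j(i)=2^{-\lambda_j(i)}$ with integers $\lambda_j(i)\ge0$ and $\sum_iw_j(i)\le4$. Every $\bi$ with $U_w(\bi)\ge1/n$ belongs to one of the sets
\[
G_{a,b}:=\Bigl\{\bi:\ \max_j\lambda_j(i_j)=a,\quad2^{-b-1}<U_w(\bi)\le2^{-b}\Bigr\},
\]
where $a,b$ are integers with $0\le a\le b\le\log_2n$. We write $g:=b-a$.

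\smallskip
\emph{Step 1: description and size of $G_{a,b}$.} Let $D_a$ be the multiset on $[m]\times[n]$ in which $(j,i)$ has multiplicity $(a+1-\lambda_j(i))_+$. It records all values $\lambda_j(i)$ that are at most $a$, so $G_{a,b}$ is determined by $a$, $b$ and $D_a$. The numbers $\xi_a:=2^{-a}|D_a|$ satisfy
\[
\sum_{a\ge0}\xi_a=\sum_{j,i}w_j(i)\sum_{l\ge0}(l+1)2^{-l}\le16m.
\]
Let $N_j(y)$ be the number of tuples $(i_l)_{l\ne j}$ with $\prod_{l\ne j}w_l(i_l)\ge y$, where an empty product is $1$. For $\nu\in\mathbb Z$, put $y_\nu:=\delta n2^{-\nu-2}$ and $\zeta_\nu:=y_\nu\sum_jN_j(y_\nu)$. The $y_\nu$ not exceeding a given $y>0$ sum to at most $2y$, so $\sum_\nu\zeta_\nu\le2m4^{m-1}$. Thus
\begin{equation}\label{eq:summable}
\sum_a\xi_a+\sum_\nu\zeta_\nu\le\frac R2,\qquad R:=32m+m4^m .
\end{equation}

Suppose that $G_{a,b}\ne\emptyset$, and set $M:=\lceil2^a(\xi_a+\zeta_{2b-a})\rceil$. Since $|D_a|\ge1$,
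\begin{equation}\label{eq:M}
|D_a|\le M\le2^{a+1}(\xi_a+\zeta_{2b-a})\le R\,2^a .
\end{equation}
If $\bi\in G_{a,b}$ and $\lambda_j(i_j)=a$, then $(j,i_j)\in D_a$ and
\[
\prod_{l\ne j}w_l(i_l)\ge2^a\delta n\,U_w(\bi)^2\ge y_{2b-a}.
\]
Consequently,
\begin{equation}\label{eq:mean}
\E|B\cap G_{a,b}|\le\delta\,|D_a|\,\frac{\zeta_{2b-a}}{y_{2b-a}}\le\frac{4^{g+1}M^2}{n}=:\mu .
\end{equation}

\smallskip
\emph{Step 2: a union bound.} Let $\Lambda\ge4e^2R$ and define
\[
z:=\Lambda M\Bigl(2^{g/2}+2^g\sqrt{2^b/n}\Bigr),\qquad
Q:=\frac n{2^b}\cdot\frac{R2^a}M,\qquad
H:=M\Bigl(2+\log\frac{Rn}M\Bigr).
\]
Both factors of $Q$ are at least one, so
\[
\frac z\mu\ge\frac\Lambda{4R}\Bigl(\frac n{2^b}\Bigr)^{1/2}\frac{R2^a}M\ge e^2\sqrt Q .
\]
Moreover, $2^{g/2}(2+\log Q)\ge2+\log(2^gQ)$ and $2^gQ=Rn/M$. By \eqref{eq:mean} and Chernoff's inequality,
\[
\Prob\bigl(|B\cap G_{a,b}|\ge z\bigr)\le\Bigl(\frac{e\mu}z\Bigr)^z
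\le\exp\Bigl(-\frac\Lambda2M2^{g/2}(2+\log Q)\Bigr)\le e^{-\Lambda H/2}.
\]
This event depends on $w$ only through the quadruple $(a,b,M,D_a)$, and we take a union bound over all quadruples that occur. By \eqref{eq:M}, we have $1\le M\le Rn$, so there are at most $Rn^3$ triples $(a,b,M)$. For each of them, the number of possible multisets is at most
\[
\binom{mn+M}M\le\Bigl(\frac{2eRn}M\Bigr)^M\le e^H .
\]
Since $H$ increases with $M$ on $[1,Rn]$, we have $H\ge\log(Rn)$. The total probability is therefore at most $(Rn)^{4-\Lambda/2}$. This is at most $\eta$ for a suitable $\Lambda=\Lambda(m,\eta)$.

\smallskip
\emph{Step 3: summation.} Outside the exceptional event, \eqref{eq:M} gives, for every $w$,
\[
\sum_{a,b}2^{-b}|B\cap G_{a,b}|
\le2\Lambda\sum_{0\le a\le b\le\log_2n}(\xi_a+\zeta_{2b-a})\Bigl(2^{-(b-a)/2}+\sqrt{2^b/n}\Bigr).
\]
If either $b-a$ or $b$ is held fixed, then $a\mapsto2b-a$ is injective, and so the sum of $\xi_a+\zeta_{2b-a}$ over $a$ is at most $R/2$ by \eqref{eq:summable}. We fix $b-a$ for the first term in the last bracket and $b$ for the second. Two geometric series remain, and the total is at most $7\Lambda R$.
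\end{proof}

The second lemma is deterministic. For $J\subseteq[k]$, put $\delta_J:=n^{|J|-\kappa}$. This is the expected number of points in a $J$-slice of a random set of density $n^{-\kappa}$.

\begin{lemma}\label{lem:point}
Let $K:=2n^{F(\kappa,\bp)}$, and let $\omega_1,\dots,\omega_k\in(0,1]$ satisfy $\prod_j\omega_j^{1/p_j}>K/n$. Then there are a number $u\ge1/n$ and a partition $[k]=I\cup J$, with one part possibly empty, such that $\prod_j\omega_j^{1/p_j}\le Ku$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $\displaystyle u\le\frac1{\max\{1,\delta_J\}}\prod_{j\in I}\omega_j$;
\item[(b)] $\delta_J<1$, $\ \displaystyle u\le\min_{j\in I}\omega_j\ $ and $\ \displaystyle u^2\le\frac1{\delta_Jn}\prod_{j\in I}\omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega_j=n^{-v_j}$, $K=n^f$, $h=\lceil\kappa\rceil$ and $\theta:=h-\kappa\in[0,1)$. Put $\sigma_{k+1}:=\sigma_k+1$, and let $\sigma(\cdot)$ be the piecewise affine function on $[0,k+1]$ that interpolates the values $\sigma_0,\dots,\sigma_{k+1}$. It is non-decreasing and satisfies $\sigma(y)\ge y/2-\rho$. Since $f>F(\kappa,\bp)$, we have
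\begin{equation}\label{eq:f}
f>0,\qquad\theta\,(1-\sigma(h))\le f,\qquad1-\sigma(1+\kappa)\le f .
\end{equation}

The continuous function $v\mapsto f+\sum_j\min\{v_j,v\}/p_j-v$ is positive at $0$ and, by hypothesis, negative at $1$. Let $v\in(0,1)$ be a zero, and set
\[
u:=n^{-v},\qquad J:=\{j:v_j\ge v\},\qquad I:=[k]\setminus J,\qquad V:=\sum_{j\in I}v_j .
\]
Then $f+\sum_jv_j/p_j\ge v$, which means that $\prod_j\omega_j^{1/p_j}\le Ku$. Also $u\le\omega_j$ for $j\in I$. With $l:=h-|J|$ we have $\delta_J=n^{\theta-l}$. It therefore remains to prove one of
\[
\text{(a$'$)}\quad V+(\theta-l)_+\le v,\qquad\qquad
\text{(b$'$)}\quad l\ge1\ \text{ and }\ V\le2v+l-1-\theta .
\]

The numbers $y_j:=\min\{v_j,v\}/v$ lie in $[0,1]$ and have sum $Y:=|J|+V/v$. Hence $\sum_jy_j/p_j\ge\sigma(Y)$, and the choice of $v$ gives
\begin{equation}\label{eq:fixed}
f\le v\,(1-\sigma(Y)).
\end{equation}
As $f>0$ and $v<1$, it follows that $1-\sigma(Y)>f$. By \eqref{eq:f}, we get $Y<1+\kappa\le h+1$. In particular, $l\ge0$.

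Suppose first that $Y<h$. Then $l\ge1$ and $V<lv$. If $l=1$, this gives (a$'$). If $l\ge2$, then $V\le2v+l-2$, which implies (b$'$).

Suppose now that $Y\ge h$, and write $Y=(1-\lambda)h+\lambda(1+\kappa)$ with $\lambda\in[0,1)$. Since $\sigma$ is affine on $[h,h+1]$, \eqref{eq:f} yields
\[
\theta\,(1-\sigma(Y))\le(1-\lambda)f+\lambda\theta f=f\,(1+h-Y).
\]
Together with \eqref{eq:fixed}, this shows that $\theta\le v(1+h-Y)$, that is,
\[
V\le(l+1)v-\theta .
\]
For $l=0$ this is (a$'$). For $l\ge1$ it implies (b$'$), because $(l-1)v\le l-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: the tensor.} Let $S_0\subseteq[n]^k$ contain each point independently with probability $n^{-\kappa}$. Call a $J$-slice \emph{overloaded} if it contains more than $1+2^{k+1}\delta_J$ points of $S_0$. Let $S$ consist of those points of $S_0$ that lie in no overloaded $J$-slice for any $J\subseteq[k]$. Let $A$ have entries $\varepsilon_\bi\mathbf 1_S(\bi)$, where the $\varepsilon_\bi$ are independent random signs, independent of $S_0$. The assertion on slices holds by construction.

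Given that $\bi\in S_0$, the expected number of other points of $S_0$ in the $J$-slice through $\bi$ is at most $\delta_J$. By Markov's inequality, this slice is overloaded with conditional probability at most $2^{-k-1}$. With $N_0:=n^{k-\kappa}\ge1$, we obtain $\E|S|\ge N_0/2$. Also $\E|S|^2\le\E|S_0|^2\le2N_0^2$. The Paley--Zygmund inequality gives
\begin{equation}\label{eq:size}
\Prob\bigl(|S|\ge N_0/4\bigr)\ge2^{-5}.
\end{equation}

\smallskip
\emph{Step 2: discretisation.} Changing each $1/p_j$ by at most $1/n$ changes both $\|A\|_\bp$ and $n^{F(\kappa,\bp)}$ by a factor of at most $n^{k/n}\le2^k$. So we may assume that all $n/p_j$ are integers. By \eqref{eq:net}, it then suffices to prove
\[
|T_A(x)|\lesssim K:=2n^{F(\kappa,\bp)}
\]
for a deterministic family of at most $(n+1)^k(1+4k)^{kn}$ pairs $(\bp,x)$, in which $\|x_j\|_{p_j}\le1$ for all $j$. For such a pair, put $x_\bi:=\prod_jx_j(i_j)$. Call $\bi$ \emph{light} if $|x_\bi|\le K/n$, and \emph{heavy} otherwise.

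\smallskip
\emph{Step 3: light indices.} Let $Z:=\sum_{\bi\in S\text{ light}}\varepsilon_\bi x_\bi$. We average first over the signs, then use $S\subseteq S_0$ and $1\le\cosh y\le1+y^2$ for $|y|\le1$. This gives
\[
\E e^{\pm nZ/K}\le\E\prod_{\bi\in S_0\text{ light}}\cosh\frac{nx_\bi}K
\le\exp\Bigl(\frac{n^{2-\kappa}}{K^2}\prod_j\|x_j\|_2^2\Bigr)
\le\exp\Bigl(\frac{n^{2-\kappa+2\rho}}{K^2}\Bigr)\le e^n .
\]
Thus $\Prob(|Z|\ge CK)\le2e^{-(C-1)n}$. For a sufficiently large $C=C(k)$, we have $|Z|\le CK$ for all our pairs $(\bp,x)$, except with probability at most $2^{-7}$.

\smallskip
\emph{Step 4: heavy indices.} If $\delta_J<1$, then $I:=[k]\setminus J$ is non-empty. The projection $B_J$ of $S_0$ onto $[n]^I$ contains each point independently with probability at most $\delta_J$. We apply Lemma~\ref{lem:heavy} to each such $B_J$, with $\delta=\delta_J$ and $\eta=2^{-k-7}$. The exceptional events here and in Step~3 have total probability at most $2^{-6}$. By \eqref{eq:size}, we can fix an outcome that avoids them and has $|S|\ge N_0/4$.

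Given $(\bp,x)$, let $w_j(i):=\max\{|x_j(i)|^{p_j},1/n\}$ if $p_j<\infty$, and $w_j(i):=1/n$ otherwise. This is a weight, and $|x_\bi|\le\prod_jw_j(i_j)^{1/p_j}$. To each heavy $\bi\in S$, Lemma~\ref{lem:point} with $\omega_j=w_j(i_j)$ assigns a set $J$, one of the alternatives (a) and (b), and a number $u_\bi\ge1/n$ with $|x_\bi|\le Ku_\bi$.

Fix $J$. The numbers $u_\bi$ assigned to $J$ and (a) sum to at most
\[
\frac{1+2^{k+1}\delta_J}{\max\{1,\delta_J\}}\prod_{j\in I}\sum_{i}w_j(i)\lesssim1 .
\]
If $\bi$ is assigned to $J$ and (b), then its projection $\bi_I\in B_J$ satisfies $U_{(w_j)_{j\in I}}(\bi_I)\ge u_\bi\ge1/n$. Each point of $B_J$ has at most $1+2^{k+1}$ preimages in $S$. By Lemma~\ref{lem:heavy}, these $u_\bi$ also have sum $\lesssim1$.

Summing over $J$, we get $\sum_{\bi\in S\text{ heavy}}|x_\bi|\lesssim K$. Together with Step~3, this shows that $A_\kappa:=A$ has the required properties.
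\end{proof}

\section{A Lower Bound for the Identity Operator via Sparse Tensors}\label{sec:lower}

From now on we order the exponents so that $p_1\le\dots\le p_k$. By \eqref{eq:dual} and Theorem~\ref{thm:C}, for every $\kappa\in[0,k]$,
\begin{equation}\label{eq:test}
\bigl\|\id:\ell_t^{n^k}\to X_\bp^n\bigr\|\gtrsim\frac{n^{(k-\kappa)\tau}}{\|A_\kappa\|_\bp}.
\end{equation}
For integer $\kappa$, interpolation provides a further estimate of the denominator.

\begin{proposition}\label{prop:interp}
Let $1\le m\le k$, and suppose that $p_m\le2$ and $\sum_{j>m}1/p_j\le1/2$. Then
\[
\|A_{k-m}\|_\bp\lesssim n^{(1-\sum_{j\ge m}1/p_j)_+}.
\]
\end{proposition}

\begin{proof}
Let $L:=k-m$ and $A:=A_L$. If $L=0$, then $\|A\|_{(1,\dots,1)}=1$ and $\|A\|_{(2,\dots,2)}\lesssim\sqrt n$. Hence $\|A\|_\bp\le\|A\|_{(p_k,\dots,p_k)}\lesssim n^{1-1/p_k}$ by \eqref{eq:RT}.

Let $L\ge1$. We claim that $\|A\|_{\bp'}\lesssim1$ whenever the vector of reciprocals of $\bp'$ has the form
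\[
(u,\dots,u,b_{m+1},\dots,b_k),\qquad\frac12\le u\le1,\quad b_j\ge0,\quad\sum_{j>m}b_j=1-u .
\]
For $u=1$, the norm is at most the largest number of non-zero entries in a $\{m+1,\dots,k\}$-slice, hence at most $1+2^{k+1}$. For $u=1/2$, the vector $\bp'$ has $\rho=(L-1)/2$, so $F(L,\bp')=0$. For $1/2<u<1$, put $\lambda:=2(1-u)$. Then the vector of reciprocals equals
\[
(1-\lambda)\,(1,\dots,1,0,\dots,0)+\lambda\Bigl(\frac12,\dots,\frac12,\frac{b_{m+1}}\lambda,\dots,\frac{b_k}\lambda\Bigr),
\]
and the claim follows from \eqref{eq:RT}.

Now take $u:=\min\{1/p_m,\,1-\sum_{j>m}1/p_j\}$ and choose $b_j\ge1/p_j$ with sum $1-u$. By \eqref{eq:compare},
\[
\|A\|_\bp\lesssim n^{1-u-\sum_{j>m}1/p_j}=n^{(1-\sum_{j\ge m}1/p_j)_+}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:interp} with $k=3$ and $m=2$, inserted in \eqref{eq:test}, gives the lower bound with exponent $1-(1-1/q-1/r)_+=\min\{1/q+1/r,1\}$. The upper bound follows from \eqref{eq:slice} with $\tau=1/2$ and $h\in\{1,2\}$.
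\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In view of Proposition~\ref{prop:upper}, only the lower bound remains. Let $L$ be the number of exponents $p_j\ge2$, so that $\rho=L/2-\sigma_L$. The expression $(k-h)/2+(\sigma_h-1/2)_+$ is non-increasing for $h\le L$ and increasing for $h\ge L+1$. So the minimum defining $\alpha$ is attained at $L$ or at $L+1$.

\smallskip
\emph{Case 1: $\sigma_L\ge1/2$.} The minimum is attained at $L$, and
\begin{equation}\label{eq:alpha1}
\alpha=\frac{k-1}2-\rho .
\end{equation}
Thus the third term in $F(\kappa,\bp)$ equals $(k-\kappa)/2-\alpha$.

First take $\kappa:=\max\{k-2\alpha,d\}$. The third term is non-positive. So is the second, because either $\kappa=d$ is an integer or $\sigma_{\lceil\kappa\rceil}\ge1$. Hence $F(\kappa,\bp)=0$, and \eqref{eq:test} gives the exponent $\tau\min\{2\alpha,k-d\}$.

If $\gamma>0$, take also $\kappa:=d-\gamma$. By the definition of $\gamma$, the third term equals $\gamma(1-\sigma_d)$. The second term has the same value if $\gamma<1$, and vanishes if $\gamma=1$. Now \eqref{eq:test} gives the exponent $(k-d)\tau+\gamma(\tau+\sigma_d-1)$. The larger of the two exponents is $\beta(\tau)$.

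\smallskip
\emph{Case 2: $\sigma_L<1/2$.} If $L=k$, then $\alpha=\beta(\tau)=0$, and a tensor with one non-zero entry suffices. Otherwise let $m:=k-L\ge1$. Comparing $h=L$ with $h=L+1$, we find
\begin{equation}\label{eq:alpha2}
\alpha=\frac m2-(1-\sigma_{L+1})_+ .
\end{equation}
Proposition~\ref{prop:interp} and \eqref{eq:test} give the exponent $m\tau-(1-\sigma_{L+1})_+$.

If $\sigma_{L+1}\ge1$, then $d=L$ and $\beta(\tau)=m\tau$, so we are done. If $\sigma_{L+1}<1$, then $d=L+1$ and $\gamma=1$, so that
\[
\beta(\tau)=\max\{(m-1)\tau,\ m\tau-(1-\sigma_{L+1})\}.
\]
The remaining exponent $(m-1)\tau$ comes from $\kappa=L+1$. Indeed, $\rho\le L/2$ implies $F(L+1,\bp)=0$.
\end{proof}

To pass to the volume ratio, we need the volume of the unit ball. For $k=3$, and with constants depending on the exponents, this is \cite[Theorem~B]{GPSTW}. We give a proof of the uniform version by standard arguments.

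\begin{lemma}\label{lem:volume}
Let $N:=n^k$ and $W:=n^{1-1/p_k}\prod_{j<k}n^{(1/2-1/p_j)_+}$. Then $\vol_N(B_{X_\bp^n})^{1/N}\asymp W/N$.
\end{lemma}

\begin{proof}
Let $P:=\{A:\|A\|_\bp\le1\}$ be the polar body. By the Blaschke--Santal\'o and Bourgain--Milman inequalities \cite{BM}, $(\vol_N(B_{X_\bp^n})\vol_N(P))^{1/N}\asymp1/N$. It thus suffices to show that $\vol_N(P)^{1/N}\asymp1/W$.

Let $A$ be uniformly distributed in $[-1,1]^N$. Hoeffding's inequality and \eqref{eq:net} show that $\|A\|_{(2,\dots,2)}\lesssim\sqrt n$ with probability at least $1/2$. Also $\|A\|_{(1,\dots,1)}\le1$. On this event $\|A\|_\bp\lesssim W$, by \eqref{eq:RT} if $p_k\le2$ and by \eqref{eq:compare} if $p_k>2$. Hence $\vol_N(CWP)\ge2^{N-1}$ for some $C=C(k)$, which is the lower bound.

For the upper bound, choose for each $j<k$ an orthonormal basis of $\mathbb R^n$ whose vectors have $\ell_{p_j}$-norm at most $\sqrt2\,n^{-(1/2-1/p_j)_+}$. For $p_j\le2$ take the standard basis. For $p_j>2$ take the rows of the orthogonal matrix with entries $n^{-1/2}(\cos(2\pi il/n)+\sin(2\pi il/n))$.

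Consider the map sending $A$ to the family of vectors $T_A(v_1,\dots,v_{k-1},\cdot)\in\mathbb R^n$, where each $v_j$ runs through the $j$th basis. This map is orthogonal. For $A\in P$, each of these vectors has $\ell_1$-norm at most
\[
n^{1/p_k}\prod_{j<k}\|v_j\|_{p_j}\le2^{k/2}\,\frac nW .
\]
Since $\vol_n(B_{\ell_1^n})^{1/n}\le2e/n$, we conclude that $\vol_N(P)^{1/N}\lesssim1/W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vr}]
The John ellipsoid of $X_\bp^n$ is invariant under sign changes and permutations of the coordinates in each factor. It is therefore a Euclidean ball, of radius $\|\id:\ell_2^{n^k}\to X_\bp^n\|^{-1}$. Lemma~\ref{lem:volume} and Theorem~\ref{thm:B} give
\[
\vr(X_\bp^n)\asymp n^{\alpha-k/2}\,W .
\]
Let $L$ be as in the proof of Theorem~\ref{thm:B}. If $L=0$, then $W=n^{1-1/p_k}$, and the total exponent is $0$ by \eqref{eq:alpha2}.

If $L\ge1$, then $W=n^{1/2+\rho}$ and $\Sigma=\sigma_L$. For $\Sigma\ge1/2$ the exponent is $0$ by \eqref{eq:alpha1}. For $\Sigma<1/2$ and $L=k$ it is $1/2-\Sigma$. For $\Sigma<1/2$ and $L<k$, \eqref{eq:alpha2} shows that it is
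\[
\frac12-\Sigma-\Bigl(1-\Sigma-\frac1{\bar p}\Bigr)_+=\min\Bigl\{\frac12-\Sigma,\ \frac1{\bar p}-\frac12\Bigr\}.\qedhere
\]
\end{proof}

\begin{example}
For $(p,q,r)=(6/5,5/4,3)$, the two constructions in \cite{Pro} bound the norm of the Euclidean embedding from below by $n^{29/30}$ and by $c\,n/(\log(en))^{4/5}$. By Theorem~\ref{thm:A} its order is $n$, and the volume ratio has order $n^{1/6}$. For the four-fold product with $\bp=(4/3,4/3,8,8)$, the corresponding orders are $n$ and $n^{1/4}$.
\end{example}

\begin{rem}\label{rem:cyclic}
The cyclic support used in \cite{Pro} has to be abandoned. Consider the form $\sum_{i,l\in\mathbb Z_n}\varepsilon_{il}x_iy_{i+l}z_l$ with arbitrary signs, and fix $M\in\mathbb N$. By Gallai's theorem \cite{GRS}, for large $n$ every two-colouring of $\{0,\dots,n-1\}^2$ is constant on some $P_1\times P_2$, where $P_1,P_2$ are arithmetic progressions of length $M$ with the same difference. Testing on the indicators of $P_1$, $P_1+P_2$ and $P_2$ shows that the norm on $\ell_p^n\times\ell_q^n\times\ell_r^n$ is at least $\frac12M^{2-1/p-1/q-1/r}$. So if $1/q+1/r\ge1$ and $1/p+1/q+1/r<2$, every choice of signs gives only $o(n)$ in \eqref{eq:dual} with $t=2$, whereas the true order is $n$.
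\end{rem}

\begin{rem}\label{rem:ksz}
Let $\bp\in[2,\infty]^k$ with $\sigma_k\ge1/2$, and let $0\le\kappa\le k-1$. By \cite[Theorem~1.1]{BNRS}, the least norm of a sign tensor with at least $\lfloor n^{k-\kappa}\rfloor$ entries lies between $c\,n^{F'}$ and $C_\eta n^{F'+\eta}$ for every $\eta>0$. Here $F'$ is the maximum of $0$, $(1-\kappa)/2+\rho$ and the numbers $(|J|-\kappa)_+(1-\sum_{j\in J}1/p_j)$ with $1/2\le\sum_{j\in J}1/p_j<1$.

We have $F(\kappa,\bp)\le F'$, since the second term of $F$ is dominated by the third when $\sigma_h<1/2$. Thus Theorem~\ref{thm:C} allows $\eta=0$. To absorb the factor $1/4$ in the number of entries, replace $\kappa$ by $(\kappa-\log_n4)_+$, noting that $F'$ is Lipschitz in $\kappa$ and that $A_0$ has full support.

Likewise, the polynomial constants studied in \cite{GMM} have the same order as their multilinear counterparts \cite[Section~1]{GMM}. Theorem~\ref{thm:B} therefore gives their exact order for every degree, every $p$ and every coefficient exponent $s\ge2$.
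\end{rem}

\end{document}
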